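\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Borg--Levinson theorem for varying impedances]
{A short proof of the multidimensional Borg--Levinson theorem for varying
impedances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\it Kurylev, Lassas and Weder proved that a compact
Riemannian manifold and a Schr\"odinger operator on it are determined by the
Robin eigenvalues, when the impedance is allowed to vary on a part of the
boundary. We give a shorter reduction of this problem to the inverse boundary
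spectral problem. The sum of the squared slopes at which an eigenvalue splits
gives the square of the kernel of its eigenprojection, and a connectedness
argument extracts the square root. Simple and multiple eigenvalues are treated
alike, and one-sided first derivatives of the eigenvalues always suffice.}

\section{Introduction}

The recovery of a Sturm--Liouville operator from its eigenvalues goes back to
Ambartsumyan \cite{Am}. Borg \cite{Bo} showed that one spectrum is in general
not enough, while two spectra, obtained by changing the boundary condition at
one end, are. Levinson \cite{Le} simplified the proof. The two spectra can be
converted into the eigenvalues and the boundary values of the normalized
eigenfunctions, and these determine the operator \cite{Ma}.

Most multidimensional results start from data of the latter kind, the
\emph{boundary spectral data}. For Euclidean domains they are due to Belishev
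\cite{Be}, Nachman, Sylvester and Uhlmann \cite{NSU}, and Novikov \cite{No};
see \cite{CMS} for recent work on the Robin case. Manifolds were treated by
the boundary control method in \cite{BK,KK,KKL}. A theorem in which, as in
Borg's, only eigenvalues are measured was found by Kurylev, Lassas and Weder
\cite{KLW}. Stability and numerical reconstruction for its one-dimensional
counterpart are studied in \cite{HKLO}. Our purpose is to simplify the proof of
the theorem of \cite{KLW}.

Let $(\Omega,g)$ be a smooth, compact, connected Riemannian manifold of
dimension $n$ with non-empty boundary. All functions in this paper are real.
For $q\in C^\infty(\Omega)$ and an impedance $\omega\in C^\infty(\p\Omega)$ put
\[
A^\omega=-\Delta_g+q,\qquad
D(A^\omega)=\{u\in H^2(\Omega):\ (\p_\nu u+\omega u)|_{\p\Omega}=0\},
\]
where $\nu$ is the interior unit normal. The eigenvalues, repeated according to
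multiplicity, are $\la_1(\omega)\le\la_2(\omega)\le\cdots$. The eigenfunctions
are smooth up to the boundary.

\begin{definition}
Fix an impedance $\omega_0$ and a non-empty, open, connected set
$\Sigma\subset\p\Omega$. The \emph{local spectral data} consist of $\Sigma$, as
a smooth manifold, and the map $h\mapsto\{\la_k(\omega_0+h)\}_{k\ge1}$,
$h\in C_0^\infty(\Sigma)$. The \emph{slopes} of the eigenvalues are
\[
\la_k'(h)=\lim_{t\downarrow0}\frac{\la_k(\omega_0+th)-\la_k(\omega_0)}{t},
\qquad h\in C_0^\infty(\Sigma).
\]
\end{definition}

These limits always exist, by Lemma \ref{slopes}. Uniqueness is understood as
follows. Let $(\wt\Omega,\wt g,\wt q,\wt\omega_0)$ be a second system, with an
open subset of $\p\wt\Omega$ identified with $\Sigma$ by a diffeomorphism; its
objects carry a tilde. Given data \emph{determine} $(\Omega,g)$, $q$ and
$\omega_0$ if, whenever they agree for the two systems, there is an isometry
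$F:(\Omega,g)\to(\wt\Omega,\wt g)$ with $q=\wt q\circ F$ and
$\omega_0=\wt\omega_0\circ F$.

\begin{theorem}[{\cite[Theorem 1.3]{KLW}}]\label{main}\mbox{}

\noindent{\rm a.} When $A^{\omega_0}$ has simple spectrum, $(\Omega,g)$, $q$
and $\omega_0$ are determined by $\Sigma$, the numbers $\la_k(\omega_0)$, and
the Gateaux derivatives of $\la_k$ at $\omega_0$ in all directions
$h\in C_0^\infty(\Sigma)$.

\noindent{\rm b.} For any $A^{\omega_0}$ and any $\varepsilon>0$, they are
determined by $\Sigma$ and the numbers $\la_k(\omega_0+h)$, where $k\ge1$,
$h\in C_0^\infty(\Sigma)$ and $\|h\|_{L^\infty}<\varepsilon$.
\end{theorem}

We obtain both parts from one stronger statement.

\begin{theorem}\label{strong}
Whatever the multiplicities, $(\Omega,g)$, $q$ and $\omega_0$ are determined by
$\Sigma$, the eigenvalues $\la_k(\omega_0)$ and the slopes $\la_k'(h)$, where
$k\ge1$ and $h\in C_0^\infty(\Sigma)$.
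\end{theorem}

The task, here as in \cite{KLW}, is to get from eigenvalues to boundary values
of eigenfunctions. After that both proofs end with the same earlier theorem,
which we state in the form used in \cite{KLW}.

\begin{theorem}[{\cite[Theorem 7.3]{KK}, \cite[Lemma 2.29]{KKL}}]\label{bc}
Let $\{\phi_k\}$ be an orthonormal basis of $L^2(\Omega)$ with
$A^{\omega_0}\phi_k=\la_k(\omega_0)\phi_k$. Then $\Sigma$ and
$\{\la_k(\omega_0),\phi_k|_\Sigma\}_{k\ge1}$ determine $(\Omega,g)$, $q$ and
$\omega_0$.
\end{theorem}

(For $n=1$, $\Sigma$ is a point and this is the classical result \cite{Ma}.)

In \cite{KLW} the derivative of a simple eigenvalue gives $|\phi_k|$ on
$\Sigma$. The sign is then continued across the zeros by the Malgrange
preparation theorem, along chains of geodesic balls. Multiple eigenvalues need
a separate argument: a locally constant multiplicity is shown to equal one,
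nearby impedances with any finite number of simple eigenvalues are constructed
by induction, and the data are carried back to $\omega_0$ by a limit.

We need none of these steps. Let
\[
E_\la(x,y)=\sum_{k:\,\la_k(\omega_0)=\la}\phi_k(x)\phi_k(y)
\]
be the kernel of the eigenprojection of $A^{\omega_0}$ for the eigenvalue
$\la$, and let $dS$ be the area element of $\p\Omega$. The proof rests on the
identity
\begin{equation}\label{key}
\sum_{k:\,\la_k(\omega_0)=\la}\la_k'(h)^2
=\int_\Sigma\int_\Sigma E_\la(x,y)^2\,h(x)h(y)\,dS(x)\,dS(y).
\end{equation}
It gives the square of $E_\la(\cdot,y)$. This function is itself an
eigenfunction, and $E_\la(y,y)\ge0$ fixes its sign. So a multiple eigenvalue is
no harder than a simple one. It is important to square the slopes. Their plain
sum gives only the diagonal $E_\la(x,x)$, and Wang, Wyman and Xi \cite{WWX}
showed, for the related problem with interior data, that the diagonal
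determines the metric if the spectrum is simple but not in general.

Several ingredients are borrowed. Lemma \ref{flat} and its proof by reflection
are from \cite[Lemma 2.1]{KLW}; we give the proof in full. Lemma \ref{root},
which replaces the proof of \cite[Theorem 2.2]{KLW}, is the familiar remark
that power series have no zero divisors. The description of the slopes in Lemma
\ref{slopes} is classical perturbation theory \cite[Chapter VII]{Ka}, which we
prove directly. Recovering an eigenbasis from $E_\la$ is also standard
\cite[Section 2]{KKLM}. The contribution of this paper is the use of
\eqref{key}, together with Lemma \ref{root}, in place of the steps listed
above.

\section{Eigenfunctions on the boundary}

A smooth function is \emph{flat} at a point if its Taylor series there is zero.
We use the strong unique continuation theorem \cite[Theorem 17.2.6]{Ho} in the
following form. Let $U\subset\R^n$ be open and connected, and let $(a^{ij})$ be
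a real, symmetric, positive definite, Lipschitz matrix function on $U$. If
$w\in C^2(U)$ satisfies
\begin{equation}\label{ineq}
|a^{ij}\p_i\p_jw|\le C(|w|+|\nabla w|),
\end{equation}
and $w(x)=O(|x-x_0|^N)$ for some $x_0\in U$ and all $N$, then $w=0$ in $U$.

\begin{lemma}\label{flat}
If $u\not\equiv0$ is an eigenfunction of $A^{\omega_0}$, then $u|_{\p\Omega}$
is flat at no point of $\p\Omega$.
\end{lemma}

\begin{proof}
Suppose it is flat at some point. Take boundary normal coordinates $(z,\tau)$,
$\tau\ge0$, centered there, and put $v=e^{\tau\omega_0(z)}u$. Then
\[
\p_\tau^2v+g^{ij}(z,\tau)\,\p_{z^i}\p_{z^j}v=Lv,\qquad \p_\tau v|_{\tau=0}=0,
\]
where $L$ is a first-order operator with smooth coefficients. Let
$v_m=\p_\tau^mv|_{\tau=0}$. Applying $\p_\tau^m$ to the equation expresses
$v_{m+2}$ as a linear combination, with smooth coefficients, of
$v_0,\dots,v_{m+1}$ and their derivatives. Since $v_0$ is flat at $0$ and
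$v_1=0$, every $v_m$ is flat at $0$. Hence $v$ is flat at the origin.

The reflection $w(z,\tau)=v(z,|\tau|)$ is $C^2$, because $v_1=0$. It vanishes
to infinite order at the origin, and it satisfies \eqref{ineq} for the operator
$\p_\tau^2+g^{ij}(z,|\tau|)\p_{z^i}\p_{z^j}$, whose coefficients are Lipschitz.
So $w=0$ near the origin. Thus $u$ vanishes on an open set, and unique
continuation in the connected interior of $\Omega$ gives $u\equiv0$, a
contradiction.
\end{proof}

\begin{lemma}\label{root}
Let $f,\wt f\in C^\infty(\Sigma)$ satisfy $f^2=\wt f^{\,2}$, and let $f$ be
flat at no point. Then $\wt f=f$ on $\Sigma$ or $\wt f=-f$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $Z_\pm$ be the closed set of points at which $f\pm\wt f$ is flat. We have
$(f+\wt f)(f-\wt f)=0$, and a product of non-zero formal power series is
non-zero. Hence $Z_+\cup Z_-=\Sigma$. Also $Z_+\cap Z_-=\emptyset$, since $2f$
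is nowhere flat. As $\Sigma$ is connected, one of the two sets is all of
$\Sigma$.
\end{proof}

\section{First-order behavior of eigenvalues}

Write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$. For
$h\in C_0^\infty(\Sigma)$, the form of $A^{\omega_0+th}$ on $H^1(\Omega)$ is
$Q+tB$, where
\begin{align*}
Q(u,v)&=\int_\Omega\big(\langle\nabla u,\nabla v\rangle+quv\big)\,dV
        -\int_{\p\Omega}\omega_0\,uv\,dS,\\
B(u,v)&=-\int_\Sigma h\,uv\,dS .
\end{align*}
Fix an eigenvalue $\la$ of $A^{\omega_0}$. Let $W$ be its eigenspace and
$I=\{k:\la_k(\omega_0)=\la\}$.

\begin{lemma}\label{slopes}
The slopes $\la_k'(h)$, $k\in I$, exist and are the eigenvalues of the form $B$
on $W$. Consequently \eqref{key} holds.
\end{lemma}

\begin{proof}
For $t>0$ and $k\in I$ put $\la_k^t=\la_k(\omega_0+th)$, and choose
corresponding orthonormal eigenfunctions $u_k^t$, so that
\begin{equation}\label{weak}
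Q(u_k^t,v)+tB(u_k^t,v)=\la_k^t\,(u_k^t,v),\qquad v\in H^1(\Omega).
\end{equation}
By the trace inequality, $B$ is bounded on $H^1(\Omega)$, and $Q(u,u)+C(u,u)$
is comparable to $\|u\|_{H^1}^2$ for large $C$. So $\la_k^t\to\la$ as
$t\downarrow0$, by the min-max principle, and the $u_k^t$ stay bounded in
$H^1$. Every sequence $t\downarrow0$ therefore has a subsequence along which
$u_k^t\to u_k$ weakly in $H^1$ and strongly in $L^2$, for all $k\in I$. By
\eqref{weak}, the $u_k$ form an orthonormal basis of $W$. Taking $v=u_j$ in
\eqref{weak}, and using $Q(u_k^t,u_j)=\la(u_k^t,u_j)$, we get
\[
\frac{\la_k^t-\la}{t}\,(u_k^t,u_j)=B(u_k^t,u_j)\longrightarrow B(u_k,u_j).
\]
The case $j=k$ shows that the quotient has a finite limit $s_k$ along the
subsequence. It follows that $B(u_k,u_j)=s_k\delta_{jk}$. Thus the $s_k$ are
the eigenvalues of $B$ on $W$, in non-decreasing order since $t>0$. They do not
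depend on the subsequence, so $\la_k'(h)$ exists and equals $s_k$. Finally,
\[
\sum_{k\in I}s_k^2=\sum_{j,k\in I}B(u_j,u_k)^2
=\int_\Sigma\int_\Sigma\Big(\sum_{k\in I}u_k(x)u_k(y)\Big)^2h(x)h(y)
\,dS(x)\,dS(y),
\]
which is \eqref{key}.
\end{proof}

\section{From slopes to boundary spectral data. Proof of the theorems}

In \cite{KLW} the area element on $\Sigma$ is treated as known. To dispense
with this we use the leading term of the heat kernel at a boundary point:
\begin{equation}\label{heat}
\lim_{t\downarrow0}\,(4\pi t)^{n/2}\sum_\la e^{-t\la}E_\la(x,x)=2,
\qquad x\in\p\Omega .
\end{equation}
For $q=0$ this is the first term of the classical parametrix for the Neumann
\cite{MS} and Robin \cite{Hs} problems. By the comparison principle, a
potential changes the heat kernel by a factor between $e^{-t\|q\|_\infty}$ and
$e^{t\|q\|_\infty}$, so it does not affect the limit. If $dS$ is counted among
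the data, \eqref{heat} is not needed.

\begin{theorem}\label{traces}
Suppose that two systems have the same $\Sigma$, the same eigenvalues and the
same slopes. Then they have orthonormal eigenbases with
$\phi_k|_\Sigma=\wt\phi_k|_\Sigma$ for all $k$.
\end{theorem}

\begin{proof}
Start with any orthonormal eigenbases, and write $d\wt S=\rho\,dS$ on $\Sigma$,
with $\rho$ smooth and positive. For each eigenvalue $\la$, the right-hand side
of \eqref{key} is the same for both systems. A continuous symmetric kernel is
determined by its quadratic form on $C_0^\infty(\Sigma)$, by polarization.
Hence
\begin{equation}\label{squares}
E_\la(x,y)^2=\rho(x)\rho(y)\,\wt E_\la(x,y)^2,\qquad x,y\in\Sigma .
\end{equation}
On the diagonal both kernels are non-negative, so
$E_\la(x,x)=\rho(x)\wt E_\la(x,x)$. Both manifolds have dimension
$\dim\Sigma+1$, and \eqref{heat} gives $\rho=1$.

Fix $y\in\Sigma$. If $E_\la(y,y)=0$, then $E_\la(\cdot,y)=0$, and
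$\wt E_\la(\cdot,y)=0$ on $\Sigma$ by \eqref{squares}. Otherwise
$E_\la(\cdot,y)$ is a non-zero eigenfunction, so \eqref{squares} and Lemmas
\ref{flat} and \ref{root} give $\wt E_\la(\cdot,y)=\pm E_\la(\cdot,y)$ on
$\Sigma$. Evaluation at $y$ shows that the sign is $+$. Thus
$E_\la=\wt E_\la$ on $\Sigma\times\Sigma$.

This says that the two families of vectors $\Phi(x)=(\phi_k(x))_{k\in I}$ and
$\wt\Phi(x)=(\wt\phi_k(x))_{k\in I}$ in $\R^I$, indexed by $x\in\Sigma$, have
the same inner products. So there is an orthogonal matrix $O$ with
$\Phi(x)=O\wt\Phi(x)$ for all $x\in\Sigma$. For each $\la$, replace the basis
$(\wt\phi_k)_{k\in I}$ by its image under $O$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{strong} and \ref{main}]
Theorem \ref{strong} follows from Theorems \ref{traces} and \ref{bc}. In part a
of Theorem \ref{main}, the given Gateaux derivatives are the slopes. In part b,
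$\|th\|_{L^\infty}<\varepsilon$ for small $t$, so the data give
$\la_k(\omega_0)$ and all the slopes. In both cases Theorem \ref{strong}
applies.
\end{proof}

\begin{remark}
The slopes entered the proof only through the left-hand side of \eqref{key}. So
besides $\Sigma$ and the spectrum of $A^{\omega_0}$, with multiplicities, it is
enough to know one number for each distinct eigenvalue and each direction $h$.
For a simple eigenvalue this number is $|\la_k'(h)|^2$.
\end{remark}

\end{document}
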